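# A short proof of the Eremenko–Yuditskii asymptotics for sgn x on two intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the exact asymptotics of the error of best polynomial approximation to sgn x on two arbitrary intervals. We write down a rational function that equioscillates on the intervals and use it to choose interpolation nodes. One Gaussian integral shows that the interpolation error is asymptotically a constant multiple of this function. This gives the upper and lower bounds at once.

## 1. Introduction

Fix $A,B>1$. Put $I_-=[-A,-1]$, $I_+=[1,B]$, $I=I_-\cup I_+$ and $\Omega=\overline{\mathbb C}\setminus I$. Let
$$L_n=\min_{\deg P\le n}\ \max_{x\in I}|\operatorname{sgn}x-P(x)|.$$

Let $G(z,a)$ be the Green function of $\Omega$, set equal to $0$ when $z$ or $a$ lies in $I$. Write $G(z)=G(z,\infty)$, and let $C\in(-1,1)$ be the critical point of this function. Define
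$$\eta=G(C),\qquad \eta_1=-\tfrac12G''(C)>0,\qquad \eta_2=\lim_{z\to C}\bigl(G(z,C)+\log|z-C|\bigr).$$
Let $\omega(z)$ be the harmonic measure of $I_-$ in $\Omega$. Finally, put
$$\tau=i\,\frac{\int_1^B\bigl((t^2-1)(B-t)(A+t)\bigr)^{-1/2}dt}{\int_{-1}^1\bigl((1-t^2)(B-t)(A+t)\bigr)^{-1/2}dt},\qquad
\vartheta_0(t)=\sum_{m\in\mathbb Z}(-1)^me^{\pi i\tau m^2+2\pi imt}.$$

**Theorem 1** (Eremenko–Yuditskii [4, Theorem 1.1]). *Let $s_n$ be the fractional part of $n\omega(\infty)+\omega(C)$. Then, as $n\to\infty$,*
$$L_n=(1+o(1))\,\frac{2e^{-\eta_2}}{\sqrt{\pi\eta_1 n}}\;e^{-n\eta}\;
\frac{\vartheta_0\bigl(\frac12(s_n+\omega(C))\bigr)}{\vartheta_0\bigl(\frac12(s_n-\omega(C))\bigr)}.$$

**A misprint.** In the arXiv version of [4] the two theta factors are interchanged. The proof there reaches the same factor $e^{G(D_n,C)}$ as ours, and the interchange occurs in the final conversion to theta functions. The case $A=B$ confirms the order above. There $L_{2m+2}=L_{2m+1}$, so for even $n$ the quotient must equal $e^\eta>1$, and indeed $\vartheta_0(1/2)>\vartheta_0(0)>0$.

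**Previous results.** Akhiezer solved the analogous problems for $x^{n+1}$ and $1/(x-c)$ on two intervals; see [1] and the account in [4]. Fuchs [5], building on Widom [9], proved that $L_n\asymp n^{-1/2}e^{-n\eta}$. Eremenko and Yuditskii [3] found the exact asymptotics for $A=B$, and Nazarov, Peherstorfer, Volberg and Yuditskii [7] simplified that proof. Further history is given in [6].

The only proof I know for general $A,B$ is that of [4]. It starts from the extremal entire function of [3] and the asymptotics of its error. It then classifies the extremal polynomials and represents them by conformal maps onto curved comb domains. Finally, it finds a limiting boundary density for these maps and evaluates its Cauchy transform.

**What is new.** The contribution is the proof in Section 3, which needs none of those steps. It uses no information about the extremal polynomials and no earlier asymptotic result, not even the symmetric case. It rests on two choices:

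- We interpolate at the zeros of an almost equioscillating rational function with a pole near the saddle point $C$. This pole matches the Cauchy kernel in the interpolation remainder.
- We meet the period condition by moving this pole by $o(1)$. This avoids any separate analysis when $s_n$ approaches $0$ or $1$.

The ingredients are classical. Functions of the form $\frac12(F+1/F)$, with an auxiliary point that corrects the periods of $F$, go back to Akhiezer [1] and Widom [9]. Comparing a singularity with a simple pole is an idea of Bernstein. We also use Hermite's interpolation formula and de la Vallée Poussin's alternation argument.

In [4], Theorem 1 is deduced from a limit formula for the comb maps (Theorem 7.1 there), which also encodes the behaviour of the extremal polynomials. Those maps do not occur here, and I do not reprove statements about them. Section 4, which is not needed for Theorem 1, obtains the asymptotics of the extremal polynomials directly.

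## 2. Classical facts about the Green function

We use three textbook facts; see [8, 9] for background.

**(G1)** $G(z,a)=G(a,z)$, and $G(\bar z,\bar a)=G(z,a)$. For $a\in\mathbb C\setminus I$, the function
$$H(z,a)=G(z,a)+\log|z-a|$$
is harmonic in $\mathbb C\setminus I$. By the maximum principle, $H(z,a)\ge\log\operatorname{dist}(a,I)$, and $H(\cdot,c)\to H(\cdot,C)$ uniformly as $c\to C$. Note that $H(C,C)=\eta_2$.

**(G2)** For $a\in\Omega$, the harmonic conjugate of $G(\cdot,a)$ increases by $2\pi\omega(a)$ along a small positive loop around $I_-$. It increases by $2\pi(1-\omega(a))$ along such a loop around $I_+$. This is Green's formula.

**(G3)** $G(z)=\mathrm{const}+\int\log|z-x|\,d\mu(x)$ for a probability measure $\mu$ on $I$. Hence, with $M=A+B$, we have for real $t$
$$G(C+it)-\eta=\frac12\int\log\Bigl(1+\frac{t^2}{(x-C)^2}\Bigr)d\mu(x)\ge\frac12\log\Bigl(1+\frac{t^2}{M^2}\Bigr).\tag{1}$$

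Theta functions enter only through the next classical formula. Let $J=[B,+\infty)\cup\{\infty\}\cup(-\infty,-A]$, a compact arc on the sphere.

**Lemma.** *The function $\omega$ maps each of $J$ and $[-1,1]$ homeomorphically onto $[0,1]$. For $D\in J$,*
$$e^{G(D,C)}=\frac{\vartheta_0\bigl(\frac12(\omega(D)+\omega(C))\bigr)}{\vartheta_0\bigl(\frac12(\omega(D)-\omega(C))\bigr)}.$$

*Proof.* A Schwarz–Christoffel integral $u$ maps the upper half-plane onto a rectangle, sending $B,-A,-1,1$ to $0,1,1+\tau,\tau$. By reflection, $u$ maps $\Omega$ conformally onto the cylinder $\{0<\operatorname{Re}u<1\}/2\tau\mathbb Z$. Thus $\omega=\operatorname{Re}u$, which proves the first assertion. Also $u(D)=\omega(D)$ and $u(C)=\beta+\tau$, where $\beta=\omega(C)$.

The function $\vartheta_0$ is even, $1$-periodic and positive on $\mathbb R$. It satisfies $\vartheta_0(t+\tau)=-e^{-\pi i\tau-2\pi it}\vartheta_0(t)$. Its zeros are simple and form the set $\tau/2+\mathbb Z+\tau\mathbb Z$ (see [2]). Therefore
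$$\log\left|\frac{\vartheta_0((u+\beta)/2)}{\vartheta_0((u-\beta)/2)}\right|$$
is $2\tau$-periodic and vanishes on the lines $\operatorname{Re}u=0$ and $\operatorname{Re}u=1$. It is harmonic on the cylinder except for the singularity $-\log|u-u(C)|$. So it equals $G(\cdot,C)$. ∎

## 3. Proof of Theorem 1

Define $D_n\in J$ by $\omega(D_n)=s_n$. By the Lemma, the theta quotient in Theorem 1 is $e^{G(D_n,C)}$. Since $J$ is compact and $G(\cdot,C)$ is continuous on $J$, it suffices to prove
$$L_n\sim\frac{2}{\sqrt{\pi\eta_1n}}\,e^{-n\eta-\eta_2+G(C,D)}\tag{2}$$
along every subsequence on which $D_n$ converges to a point $D\in J$.

Fix such a subsequence, and let $n$ be large. From now on $D$ is fixed, while $c,F,T,R,Q,p$ and $\lambda$ depend on $n$.

### Step 1. An equioscillating rational function

Define $c\in(-1,1)$ by $\omega(c)=\omega(C)+\omega(D)-s_n$. Since $s_n\to\omega(D)$, the Lemma shows that $c$ exists and that $c\to C$. By this choice,
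$$k:=n\omega(\infty)+\omega(c)-\omega(D)=\lfloor n\omega(\infty)+\omega(C)\rfloor$$
is an integer, and $0\le k\le n$. Put
$$v(z)=nG(z)+G(z,c)-G(z,D).$$
By (G2), the conjugate of $v$ has periods $2\pi k_\pm$ around $I_\pm$, where
$$(k_-,k_+)=\begin{cases}(k,\;n-k),&D\in\Omega,\\ (k,\;n-k+1),&D=B,\\ (k+1,\;n-k),&D=-A.\end{cases}$$

These are integers, so $v=\log|F|$ for a single-valued meromorphic function $F$ on $\Omega$. It has a pole of order at most $n$ at $\infty$ and a simple pole at $c$. It has a simple zero at $D$ if $D\notin\{-A,B,\infty\}$. There are no other zeros or poles.

Since $v=0$ on $I$, the reflection principle shows that $F$ has continuous boundary values of modulus $1$ on both sides of $I$. At an endpoint $x_*$, apply it in the variable $\sqrt{z-x_*}$; the two boundary values agree there.

Normalize $F(1)=1$. Then $F(\bar z)=\overline{F(z)}$, because $v(\bar z)=v(z)$. So the two boundary values are $e^{\pm i\varphi(x)}$, with $\varphi$ real and continuous on $I$. It follows that
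$$T=\tfrac12\,(F+1/F)$$
extends continuously across $I$, where it equals $\cos\varphi$. By Morera's theorem, $T$ is a real rational function.

At the four endpoints, $\varphi\in\pi\mathbb Z$. Along $I_\pm$, the net change of $\varphi$ has absolute value $\pi k_\pm$. Hence $T$ takes the values $1$ and $-1$ alternately at $k_\pm+1$ points of $I_\pm$, including both endpoints. On $(-1,1)$ the function $F$ is real and changes sign exactly once, at $c$. Thus $T(-1)=-T(1)$, and the alternation continues across the gap. Since $k_-+k_+\ge n$, we obtain
$$|T|\le1\text{ on }I,\qquad T=\pm1\text{ alternately at points }x_0<\dots<x_{n+1}\text{ of }I.\tag{3}$$

If $D\notin\{-A,B,\infty\}$, then $T$ has a simple pole at $D$. Its residue $\varepsilon=1/(2F'(D))$ satisfies
$$|\varepsilon|=\tfrac12\exp\bigl(H(D,D)-G(D,c)-nG(D)\bigr)\to0.$$
In this case put $R=T-\varepsilon/(z-D)$, and otherwise put $R=T$. In all cases,
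$$Q(z)=(z-c)R(z)$$
is a real polynomial of degree at most $n+1$. Moreover, $R=T+o(1)$ uniformly on $I$ and on the vertical line $\Gamma=C+i\mathbb R$.

### Step 2. The polynomial Q on the line Γ

By the definition of $F$,
$$|(z-c)F(z)|=\exp\bigl(nG(z)+H(z,c)-G(z,D)\bigr).\tag{4}$$
On $\Gamma$ we have $G(z,D)\le G(z)+O(1)$, since $G(\cdot,D)$ is bounded there unless $D=\infty$. By (1), $\log|F|\ge(n-1)\eta-O(1)$ on $\Gamma$. Thus $F\to\infty$ uniformly there, and
$$Q(z)=\tfrac12(z-c)F(z)\,(1+o(1))\quad\text{uniformly on }\Gamma.\tag{5}$$

We draw three consequences. First, $(x-c)F(x)$ has no zero in $(-1,1)$ and is positive at $1$. So (4), (5) and (G1) give
$$Q(C)\sim\tfrac12\,e^{\,n\eta+\eta_2-G(C,D)}.\tag{6}$$

Second, write $\zeta=C+iy/\sqrt n$ with $y\in\mathbb R$. By (4), (5) and the lower bound for $H$, we have $|Q(\zeta)|\ge\mathrm{const}\cdot e^{(n-1)G(\zeta)}$. Together with (6), (1) and Bernoulli's inequality, this gives
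$$\left|\frac{Q(C)}{Q(\zeta)}\right|\le K\Bigl(1+\frac{y^2}{nM^2}\Bigr)^{-(n-1)/2}\le\frac{K}{1+y^2/(3M^2)},\tag{7}$$
with $K$ independent of $n$ and $y$.

Third, for each fixed $y$,
$$Q(C)/Q(\zeta)\to e^{-\eta_1y^2}.\tag{8}$$
To see this, write $G=\operatorname{Re}g$ in a small fixed disc about $C$, with $g$ analytic and
$$g(z)=\eta-\eta_1(z-C)^2+O\bigl((z-C)^3\bigr).$$
By (4), the moduli of the analytic functions $(z-c)Fe^{-ng}$ lie between two positive constants on this disc. By Cauchy's estimate, the ratio of their values at $C$ and at $\zeta$ tends to $1$. Since $n(g(\zeta)-\eta)\to\eta_1y^2$, (8) follows from (5).

### Step 3. Interpolation

Let $\sigma(z)=\operatorname{sgn}(\operatorname{Re}z-C)$, so that $\sigma=\operatorname{sgn}$ on $I$. For $z\notin\Gamma$, direct integration gives
$$\sigma(z)=\lim_{N\to\infty}\frac1{\pi i}\int_{C-iN}^{C+iN}\frac{d\zeta}{z-\zeta}.$$
Following Hermite, define
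$$p(z)=\lim_{N\to\infty}\frac1{\pi i}\int_{C-iN}^{C+iN}\frac{Q(\zeta)-Q(z)}{Q(\zeta)\,(z-\zeta)}\,d\zeta .$$
The limit exists for $z\notin\Gamma$ by (7). For each $N$ the expression is a polynomial in $z$ of degree at most $n$, and it is real by the symmetry $\zeta\mapsto\bar\zeta$. Hence $p$ is also a real polynomial of degree at most $n$.

Subtract the two formulas and put $\zeta=C+iy/\sqrt n$:
$$\sigma(z)-p(z)=\frac{Q(z)}{\pi i}\int_\Gamma\frac{d\zeta}{Q(\zeta)(z-\zeta)}
=\frac{R(z)}{\pi\sqrt n\,Q(C)}\int_{-\infty}^{\infty}\frac{Q(C)}{Q(\zeta)}\,\frac{z-c}{z-\zeta}\,dy.\tag{9}$$

Let $z$ range over a compact set disjoint from $\Gamma$. The factor $(z-c)/(z-\zeta)$ is then uniformly bounded, and for fixed $y$ it tends to $1$ uniformly in $z$. By (7), (8) and dominated convergence, the last integral tends to $\sqrt{\pi/\eta_1}$, uniformly in $z$. Thus
$$\sigma-p=\lambda R\,(1+o(1)),\qquad \lambda:=\frac1{\sqrt{\pi\eta_1n}\;Q(C)}>0.\tag{10}$$
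In particular,
$$\operatorname{sgn}x-p(x)=\lambda\,\bigl(T(x)+o(1)\bigr)\quad\text{uniformly on }I.\tag{11}$$

### Step 4. Conclusion

By (3) and (11), $L_n\le(1+o(1))\lambda$.

Also by (3) and (11), the error $\operatorname{sgn}-p$ alternates in sign at $x_0,\dots,x_{n+1}$, with moduli $(1+o(1))\lambda$. Suppose a real polynomial $P$ of degree at most $n$ had smaller error at all these points. Then $P-p$ would alternate in sign at $n+2$ points, which is impossible. Hence $L_n\ge(1-o(1))\lambda$.

So $L_n\sim\lambda$. Substituting (6) into the definition of $\lambda$ gives (2). This proves Theorem 1. ∎

## 4. Supplement: the extremal polynomials

Let $P_n$ be the polynomial of best approximation. We keep the notation of Section 3.

**Theorem 2.** *Along any subsequence on which $D_n\to D$,*
$$P_n(z)=\sigma(z)-\tfrac12L_n\bigl(F(z)+o(e^{nG(z)})\bigr)\tag{12}$$
*locally uniformly in $\mathbb C\setminus(I\cup\{C\})$. Moreover, for all large $n$, the number of zeros of $P_n-\operatorname{sgn}$ on $I_-$ differs from $\lfloor n\omega(\infty)+\omega(C)\rfloor$ by at most $1$.*

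The last assertion contains the count $n\omega(\infty)+O(1)$ noted in [4].

*Proof.* We first check (12) with $p$ in place of $P_n$. The function $R-\frac12F$ is analytic in $\mathbb C\setminus I$ and tends to $0$ locally uniformly there; near $D$ this follows from the maximum principle. So (10) gives the claim off $\Gamma$.

Near a point of $\Gamma\setminus\{C\}$, take a small closed disc, disjoint from $\mathbb R$, on which $G>\eta$. Formula (5) holds on this disc too. We may therefore push $\Gamma$ aside within the disc without changing $p$. By (4), the new piece of contour contributes an exponentially small amount to the last integral in (9). On the disc $\sigma=o(L_ne^{nG})$, so the claim holds near this point as well.

It remains to show that $r=(p-P_n)/\lambda$ is $o(e^{nG})$. By (11) and $L_n\sim\lambda$, we have $|r|\le3$ on $I$ and
$$T(x_j)r(x_j)\le\delta_n\quad\text{for all }j,\qquad\text{where }0<\delta_n\to0.$$
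By (3), we can choose a constant multiple $W$ of $\prod_{j=0}^{n+1}(z-x_j)$ such that $1/W'(x_j)=w_jT(x_j)$, with $w_j>0$ and $\sum w_j=1$. Lagrange's formula then reads
$$q(z)=W(z)\sum_j\frac{w_jT(x_j)q(x_j)}{z-x_j}\qquad(\deg q\le n+1).$$

Take $q=r$. Its coefficient of $z^{n+1}$ vanishes, so $\sum w_jT(x_j)r(x_j)=0$. Hence $\sum w_j|r(x_j)|\le2\delta_n$, and
$$|r(z)|\le 2\delta_n|W(z)|/\operatorname{dist}(z,I).$$
Now take $q=Q$:
$$Q(z)=-W(z)\sum_jw_j\,(1+o(1))\,\frac{x_j-c}{x_j-z}.$$
On a small fixed closed disc $\Delta$ about $C$, this gives $|W|\le2|Q|=O(e^{nG})$.

The function $\log|r|-nG$ is subharmonic in $\Omega$, including at $\infty$. It is at most $\log3$ on $I$, and by the last two estimates it tends to $-\infty$ uniformly on $\Delta$. By the two-constants theorem, it tends to $-\infty$ locally uniformly in $\Omega$. This proves (12).

Finally, let $n_\pm$ be the number of zeros of $P_n-\operatorname{sgn}$ on $I_\pm$. On small fixed loops around $I_\pm$, (12) reads $\sigma-P_n=\frac12L_nF\,(1+o(1))$. The argument principle gives $n_\pm\le k_\pm$. Chebyshev's alternation theorem gives $n_-+n_+\ge n\ge k_-+k_+-1$. Hence $n_-\in\{k_--1,k_-\}$, and $|n_--k|\le1$. Every subsequence has a further subsequence on which $D_n$ converges, so this bound holds for all large $n$. ∎

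## References

1. N. I. Akhiezer, *Über einige Funktionen, die in gegebenen Intervallen am wenigsten von Null abweichen*, Bull. Soc. Phys.-Math. Kazan (3) **3** (1928), 1–69.
2. N. I. Akhiezer, *Elements of the Theory of Elliptic Functions*, Amer. Math. Soc., 1990.
3. A. Eremenko and P. Yuditskii, *Uniform approximation of sgn x by polynomials and entire functions*, J. Anal. Math. **101** (2007), 313–324; arXiv:math/0604324.
4. A. Eremenko and P. Yuditskii, *Polynomials of the best uniform approximation to sgn(x) on two intervals*, J. Anal. Math. **114** (2011), 285–315; arXiv:1008.3765.
5. W. H. J. Fuchs, *On the degree of Chebyshev approximation on sets with several components*, Izv. Akad. Nauk Armyan. SSR Ser. Mat. **13** (1978), 396–404.
6. Yu. Malykhin and K. Ryutin, *Polynomial approximation on disjoint segments and amplification of approximation*, arXiv:2306.11613.
7. F. Nazarov, F. Peherstorfer, A. Volberg and P. Yuditskii, *Asymptotics of the best polynomial approximation of $|x|^p$ and of the best Laurent polynomial approximation of sgn(x) on two symmetric intervals*, Constr. Approx. **29** (2009), 23–39; arXiv:0903.3652.
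8. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge Univ. Press, 1995.
9. H. Widom, *Extremal polynomials associated with a system of curves in the complex plane*, Adv. Math. **3** (1969), 127–232.
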